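\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\vep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\bbr}{\mathbb R}
\newcommand{\E}{\mathrm E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{Diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}{Fact}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Outliers of inhomogeneous random graphs]{A short proof of the central limit theorem for the outliers of inhomogeneous Erd\H{o}s--R\'enyi random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the random graph on $N$ vertices with independent edges and edge probabilities $\vep_Nf(a/N,b/N)$, where $f$ is a non-negative definite kernel of finite rank. Chakrabarty, Chakraborty and Hazra proved that the adjacency eigenvalues associated with the simple non-zero eigenvalues of $f$ have jointly Gaussian fluctuations, provided $N\vep_N\gg(\log N)^\xi$ for some $\xi>8$. We give a short and elementary proof of their theorem, which needs only $N\vep_N\gg\log N$. The Efron--Stein inequality is applied to the difference between an eigenvalue and its linear approximation. The delocalization that this requires is a bound on the $\ell^4$ norm of the eigenvector, and it follows from the Cauchy--Schwarz inequality. No resolvent or series expansion is used.
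\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $A_N$ be the adjacency matrix of a random graph on $\{1,\ldots,N\}$ in which the edges $\{a,b\}$ appear independently, with probabilities $\vep_Nf(a/N,b/N)$. If the kernel $f$ is non-negative definite of rank $k$, and the graph is not too sparse, then $k$ eigenvalues of $A_N$ are of order $N\vep_N$ and all the others are much smaller. This article is about the fluctuations of these $k$ outliers.

In the homogeneous case $f\equiv1$, asymptotic normality of the largest eigenvalue goes back to F\"uredi and Koml\'os \cite{FK} for constant $\vep_N$. It was extended to polynomially growing degrees by Janson \cite{Janson}, and to polylogarithmic degrees by Erd\H{o}s, Knowles, Yau and Yin \cite{EKYY}. Diaconu \cite{Diaconu} reached $N\vep_N\ge C(\log N)^4$ by computing all moments of traces of high powers of $A_N$. She records, as a conjecture from \cite{EKYY}, that $N\vep_N\gg\log N$ should be enough.

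The inhomogeneous case is due to Chakrabarty, Chakraborty and Hazra \cite[Theorem 2.3]{CCH}, who assume $N\vep_N\gg(\log N)^\xi$ with $\xi>8$. Their proof develops the method of \cite{EKYY}. An outlier is written as an eigenvalue of a $k\times k$ matrix built from the resolvent of $W_N=A_N-\E(A_N)$, and the resolvent is expanded to order $\log N$. Bilinear forms in each power of $W_N$ are then shown to concentrate. Finally, a fixed point equation and a perturbation analysis of the $k\times k$ matrix produce a centering, which is compared with the mean. Related expansions are used in the recent works \cite{BCH} on generalized Wigner matrices and \cite{HP} on directed graphs.

The expansion has to be long because, in a sparse graph, a growing number of its terms have means much larger than the size $\sqrt{\vep_N}$ of the fluctuations. The theorem, however, centers the eigenvalue at its expectation, so these means never have to be found. We subtract the linear term from the eigenvalue and bound the \emph{variance} of what is left, by examining the effect of changing one edge. For this we need to know that the eigenvector is spread out in the $\ell^4$ sense, which is seen by squaring the eigenvalue equation (Lemma \ref{l.four}). The argument is the same for every rank and every simple outlier. Its only inputs are Weyl's inequality, the Efron--Stein inequality, Lindeberg's theorem, and crude bounds on $\|W_N\|$ and the degrees, which are proved here. It yields Theorems 2.1--2.3 of \cite{CCH}, and the central limit theorem holds as soon as $N\vep_N\gg\log N$. The further results of \cite{CCH} for Lipschitz kernels, on the mean and on the eigenvectors, are not treated.

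The closest precedent for the method is the work of Lugosi, Mendelson and Zhivotovskiy \cite{LMZ}. They combine the Efron--Stein inequality with $\ell^\infty$ delocalization to show that, in the homogeneous case with $N\vep_N\ge C(\log N)^3$, the largest eigenvalue has variance $O(\vep_N)$; see also Lei \cite{Lei}. Using that inequality to discard the remainder in a central limit theorem is a familiar device. It appears, for example, in \cite{LGLS} for Laplacians of data clouds and in \cite{BK} for meeting times of random walks. A connection between expansion of a graph and $\ell^4$ norms of its top eigenvectors is known from Barak et al.\ \cite{BBHKSZ}, and Lemma \ref{l.four} is an easy statement of that type. Our contribution is the observation that such an $\ell^4$ bound suffices to linearize the outliers, so that neither the expansion nor an entrywise analysis of eigenvectors is needed.

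Section \ref{sec:result} states the results and Section \ref{sec:eg} gives two examples. The standard tools are listed in Section \ref{sec:est}, and the theorems are proved in Section \ref{sec:proof}. The two routine lemmas of Section \ref{sec:est} are proved in Section \ref{sec:app}.

\section{The set-up and the results}\label{sec:result}

The following two assumptions are in force throughout.

\medskip
\noindent\textbf{Assumption F.} The kernel has the form
\[
f(x,y)=\sum_{j=1}^k\theta_jr_j(x)r_j(y)\ge0\,,\qquad 0\le x,y\le1\,,
\]
where $\theta_1\ge\ldots\ge\theta_k>0$, and $r_1,\ldots,r_k$ are bounded, Riemann integrable and orthonormal in $L^2[0,1]$. We write $M=\sup f$.

\medskip
\noindent\textbf{Assumption E.} The numbers $\vep_N\in(0,1/M]$ converge to some $\vep_\infty\ge0$, and $N\vep_N/\log N\to\infty$.

\medskip
Assumption F is the hypothesis on $f$ in \cite[Theorem 2.3]{CCH}, while Assumption E is weaker than Assumption E1 there. From now on the subscript $N$ is omitted, limits are taken as $N\to\infty$, and
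\[
d=N\vep\,.
\]
Let $A$ be the symmetric $N\times N$ matrix whose entries $A(a,b)$, $a\le b$, are independent Bernoulli variables with means $\vep f(a/N,b/N)$. As in \cite{CCH}, loops are allowed. Put
\[
W=A-\E(A)\,,\qquad e_j=N^{-1/2}\bigl[r_j(1/N),r_j(2/N),\ldots,r_j(1)\bigr]'\,,\quad1\le j\le k\,.
\]
The eigenvalues of a symmetric matrix $B$ are $\lambda_1(B)\ge\lambda_2(B)\ge\ldots$, and $\|\cdot\|$ is the Euclidean norm of a vector or the operator norm of a matrix. Set $\theta_j=0$ for $j>k$, and let
\[
\mathcal I=\{1\le i\le k:\theta_j\ne\theta_i\text{ for all }j\ne i\}\,.
\]

The first result locates the outliers.

\begin{theorem}\label{t.first}
For every $\delta>0$ and all large $N$,
\[
P\Bigl(\max_{1\le i\le k}|\lambda_i(A)-d\theta_i|>\delta d\Bigr)\le2N\exp\bigl(-\sqrt{d\log N}\bigr)\,.
\]
\end{theorem}

The second says that a simple outlier fluctuates like a linear function of the edges.

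\begin{theorem}\label{t.linear}
For every $i\in\mathcal I$,
\[
\E\Bigl[\bigl(\lambda_i(A)-\E[\lambda_i(A)]-e_i'We_i\bigr)^2\Bigr]=o(\vep)\,.
\]
\end{theorem}

The central limit theorem follows from this.

\begin{theorem}\label{t.main}
If $\mathcal I$ is non-empty, then
\[
\Bigl(\vep^{-1/2}\bigl(\lambda_i(A)-\E[\lambda_i(A)]\bigr):i\in\mathcal I\Bigr)\Rightarrow(G_i:i\in\mathcal I)\,,
\]
where $(G_i)$ is the centered Gaussian vector with
\begin{equation}\label{eq.cov}
\Cov(G_i,G_j)=2\int_0^1\!\!\int_0^1r_i(x)r_i(y)r_j(x)r_j(y)f(x,y)\bigl[1-\vep_\infty f(x,y)\bigr]\,dx\,dy\,.
\end{equation}
The covariance matrices converge as well.
\end{theorem}

\begin{remark}
These statements contain the theorems of \cite{CCH} with the same numbers. If $d\gg(\log N)^\xi$ with $\xi>8$, then the bound in Theorem \ref{t.first} is $O(\exp(-(\log N)^2))$, which gives ``high probability'' in the sense used there. Moreover, $d\theta_i/\lambda_i(A)\to1$ in probability and $\Var(e_i'We_i)=O(\vep)$. Hence Theorem \ref{t.linear} implies the expansion in \cite[Theorem 2.2]{CCH}, namely
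\[
\lambda_i(A)=\E[\lambda_i(A)]+\frac{d\theta_i}{\lambda_i(A)}\,e_i'We_i+o_p(\sqrt\vep)\,.
\]
\end{remark}

\section{Examples and special cases}\label{sec:eg}

\subsection*{The homogeneous case}
Let $f\equiv1$, $N\vep\gg\log N$ and $\limsup\vep<1$. Applying Theorem \ref{t.main} along subsequences on which $\vep$ converges, we get
\[
\frac{\lambda_1(A)-\E[\lambda_1(A)]}{\sqrt{\vep(1-\vep)}}\Rightarrow N(0,2)\,,\qquad\Var(\lambda_1(A))\sim2\vep(1-\vep)\,.
\]
This confirms the conjecture recalled in Section \ref{sec:intro} for $\vep$ bounded away from $1$.

\subsection*{Stochastic block model}
Let $\alpha>\beta>0$. Set $f(x,y)=\alpha$ if $x$ and $y$ lie in the same half of $[0,1]$, and $f(x,y)=\beta$ otherwise. Then $\theta_1=(\alpha+\beta)/2$ and $\theta_2=(\alpha-\beta)/2$, with $r_1\equiv1$ and $r_2=\pm1$ on the two halves. If $\vep_\infty=0$, then $G_1$ and $G_2$ both have variance $\alpha+\beta$, and their covariance is $\alpha-\beta$.

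\section{Estimates}\label{sec:est}

We quote two textbook inequalities; see \cite[Corollary III.2.6]{Bhatia} and \cite[Theorem 3.1]{BLM}.

\begin{fact}[Weyl]\label{f.weyl}
If $B$ and $H$ are real symmetric matrices of the same size, then $|\lambda_j(B+H)-\lambda_j(B)|\le\|H\|$ for all $j$.
\end{fact}

\begin{fact}[Efron--Stein]\label{f.es}
Let $X=(X_1,\ldots,X_n)$ have independent Bernoulli coordinates with means $p_1,\ldots,p_n$, and let $X^l$ be $X$ with $X_l$ replaced by $1-X_l$. For every $F:\{0,1\}^n\to\bbr$,
\[
\Var(F(X))\le\sum_{l=1}^np_l(1-p_l)\,\E\bigl[(F(X^l)-F(X))^2\bigr]\,.
\]
\end{fact}

The next two lemmas are also of a standard kind, and are proved in the Appendix. The first is a crude application of the trace method of \cite{FK} and of Chernoff's bound.

\begin{lemma}\label{l.event}
Let $m$ be an integer with $1\le m\le Md$. With probability at least $1-2N\exp(-m)$, we have $\|W\|\le3\sqrt{mMd}$ and every row sum of $A$ is at most $3Md$.
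\end{lemma}

The second is first order perturbation theory with an error bound. It is a form of the Kato--Temple inequality \cite{Kato}.

\begin{lemma}\label{l.pert}
Let $B$ and $H$ be real symmetric matrices with $\|H\|\le1$, and let $v$ be a unit eigenvector of $B$ for $\lambda_i(B)$. If $|\lambda_j(B)-\lambda_i(B)|\ge g\ge2$ for all $j\ne i$, then
\[
\bigl|\lambda_i(B+H)-\lambda_i(B)-v'Hv\bigr|\le\frac{4\|Hv\|^2}g\,.
\]
\end{lemma}

\section{Proof of the main results}\label{sec:proof}

Take $m=\lceil\sqrt{d\log N}\rceil$, so that $\log N\ll m\ll d$. For large $N$, let $\Omega$ be the event in Lemma \ref{l.event}. Then
\begin{equation}\label{eq.omega}
P(\Omega^c)\le2N\exp(-m)=o(N^{-2})\,,\qquad\text{and}\qquad\|W\|=o(d)\text{ on }\Omega\,.
\end{equation}
Here and below, $O(\cdot)$ and $o(\cdot)$ stand for deterministic bounds. In particular, an estimate stated on $\Omega$ is uniform over the sample points of $\Omega$.

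\subsection{Proof of Theorem \ref{t.first}}
Let $U$ be the $N\times k$ matrix with columns $\sqrt{\theta_j}\,e_j$. By Assumption F and convergence of Riemann sums,
\begin{equation}\label{eq.mean}
\E(A)=d\sum_{j=1}^k\theta_je_je_j'=d\,UU'\,,\qquad e_j'e_l\to\one(j=l)\,.
\end{equation}
The eigenvalues of $UU'$ are those of $U'U$ together with $N-k$ zeros, and $U'U\to\diag(\theta_1,\ldots,\theta_k)$. Hence Fact \ref{f.weyl} gives
\begin{equation}\label{eq.location}
\max_{1\le j\le N}|\lambda_j(A)-d\theta_j|\le\|W\|+o(d)=o(d)\quad\text{on }\Omega\,.
\end{equation}
In view of \eqref{eq.omega}, this proves the theorem.\qed

\subsection{Proof of Theorem \ref{t.linear}}
Fix $i\in\mathcal I$ and write $\mu=\lambda_i(A)$. Let $v$ be a unit eigenvector of $A$ for $\mu$, with $e_i'v\ge0$. Put $\gamma=\frac12\min_{j\ne i}|\theta_j-\theta_i|$, which is positive. By \eqref{eq.location}, for large $N$,
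\begin{equation}\label{eq.gap}
\mu=d\theta_i+o(d)\quad\text{and}\quad\min_{j\ne i}|\lambda_j(A)-\mu|\ge\gamma d\ge2\quad\text{on }\Omega\,.
\end{equation}
We show that $v$ is close to $e_i$, then that $v$ is spread out, and then apply Fact \ref{f.es}. The first step is the usual argument of Davis and Kahan \cite{DK}.

\begin{lemma}\label{l.two}
On $\Omega$, $\|v-e_i\|=o(1)$.
\end{lemma}

\begin{proof}
Write $e_i=(e_i'v)v+z$ with $z\perp v$. By \eqref{eq.gap}, \eqref{eq.omega} and \eqref{eq.mean},
\[
\gamma d\|z\|\le\|(A-\mu I)z\|=\|(A-\mu I)e_i\|\le\|We_i\|+\|\E(A)e_i-\mu e_i\|=o(d)\,.
\]
Thus $\|z\|=o(1)$. Since $\|e_i\|\to1$ and $e_i'v\ge0$, we also get $e_i'v=1+o(1)$.
\end{proof}

The second step is the one that takes care of sparsity.

\begin{lemma}\label{l.four}
On $\Omega$, $\sum_av(a)^4=O(1/N)$.
\end{lemma}

\begin{proof}
Let $u(a)=v(a)^2$, so that $\sum_au(a)=1$ and $\|u\|^2=\sum_av(a)^4$. The entries of $A$ are non-negative and its row sums are at most $3Md$. Hence, by the Cauchy--Schwarz inequality,
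\[
\mu^2u(a)=\Bigl(\sum_bA(a,b)v(b)\Bigr)^2\le3Md\sum_bA(a,b)u(b)\,.
\]
Multiply by $u(a)$ and sum over $a$. As the entries of $\E(A)$ are at most $M\vep$, this gives
\[
\mu^2\|u\|^2\le3Md\,\bigl(u'\E(A)u+u'Wu\bigr)\le3Md\,\bigl(M\vep+\|W\|\,\|u\|^2\bigr)\,.
\]
Now $\mu^2-3Md\|W\|=d^2(\theta_i^2+o(1))$, and therefore $\|u\|^2=O(\vep/d)=O(1/N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.linear}]
Let $F(A)=\lambda_i(A)-e_i'Ae_i$. The claim is exactly that $\Var(F(A))=o(\vep)$. For $a\le b$, let $A^{ab}$ be the adjacency matrix obtained by deleting the edge $\{a,b\}$ if it is present and adding it otherwise. By Fact \ref{f.es},
\begin{equation}\label{eq.es}
\Var(F(A))\le M\vep\,\E(S)\,,\qquad\text{where }S=\sum_{a\le b}\bigl(F(A^{ab})-F(A)\bigr)^2\,.
\end{equation}

The matrix $H=A^{ab}-A$ has $H(a,b)=H(b,a)=\pm1$ and vanishes elsewhere. Thus $\|H\|=1$ and $\|Hv\|^2\le v(a)^2+v(b)^2$, also when $a=b$. On $\Omega$, Lemma \ref{l.pert} and \eqref{eq.gap} give
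\begin{align*}
|F(A^{ab})-F(A)|&\le|v'Hv-e_i'He_i|+\frac{4\|Hv\|^2}{\gamma d}\\
&\le2\,|v(a)v(b)-e_i(a)e_i(b)|+\frac4{\gamma d}\bigl(v(a)^2+v(b)^2\bigr)\,.
\end{align*}
Squaring and summing, we obtain
\[
S\le8\sum_{a,b}\bigl(v(a)v(b)-e_i(a)e_i(b)\bigr)^2+\frac{128N}{\gamma^2d^2}\sum_av(a)^4\quad\text{on }\Omega\,.
\]
Since $vv'-e_ie_i'=(v-e_i)v'+e_i(v-e_i)'$, the first sum is at most $\|v-e_i\|^2(1+\|e_i\|)^2$, which is $o(1)$ by Lemma \ref{l.two}. The second term is $O(d^{-2})$ by Lemma \ref{l.four}. So $S=o(1)$ on $\Omega$.

At every sample point, Fact \ref{f.weyl} gives $|F(A^{ab})-F(A)|\le1+\|e_i\|^2$, and hence $S=O(N^2)$. By \eqref{eq.omega},
\[
\E(S)\le o(1)+O(N^2)P(\Omega^c)=o(1)\,.
\]
Together with \eqref{eq.es}, this proves the theorem.
\end{proof}

\subsection{Proof of Theorem \ref{t.main}}
By Theorem \ref{t.linear}, it is enough to prove both assertions for the vector $(\vep^{-1/2}e_i'We_i:i\in\mathcal I)$. Fix real numbers $(t_i:i\in\mathcal I)$ and put $h(x,y)=\sum_{i\in\mathcal I}t_ir_i(x)r_i(y)$. Then
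\[
\vep^{-1/2}\sum_{i\in\mathcal I}t_ie_i'We_i=\sum_{a\le b}\frac{2-\one(a=b)}{N\sqrt\vep}\,h\Bigl(\frac aN,\frac bN\Bigr)W(a,b)\,.
\]
The summands on the right are independent, centered and uniformly $O((N\sqrt\vep)^{-1})=o(1)$. The variance of the sum is
\[
\frac2{N^2}\sum_{a,b}\bigl[h^2f(1-\vep f)\bigr]\Bigl(\frac aN,\frac bN\Bigr)+O\Bigl(\frac1N\Bigr)\longrightarrow\sigma^2:=2\int_0^1\!\!\int_0^1h^2f(1-\vep_\infty f)\,dx\,dy\,.
\]
Hence the sum converges in law to $N(0,\sigma^2)$, by Lindeberg's theorem if $\sigma>0$ and by Chebyshev's inequality if $\sigma=0$. By \eqref{eq.cov}, $\sigma^2=\Var(\sum_it_iG_i)$. The Cram\'er--Wold device gives the joint convergence in law, and polarization gives the convergence of the covariances.\qed

\section{Appendix}\label{sec:app}

\begin{proof}[Proof of Lemma \ref{l.event}]
Expand $\E\Tr(W^{2m})$ as the sum of $\E\prod_{t=1}^{2m}W(a_{t-1},a_t)$ over closed walks $a_0,\ldots,a_{2m}=a_0$. A walk partitions the steps $\{1,\ldots,2m\}$ into blocks, two steps lying in the same block when they use the same unordered edge. If some block is a singleton, the expectation vanishes. Otherwise there are $s\le m$ blocks, and the expectation is at most $(M\vep)^s$ in absolute value, because $\E|W(a,b)|^q\le M\vep$ for all $q\ge2$.

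There are at most $s^{2m}/s!\le m^{2m}/s!$ partitions into $s$ blocks, and each of them arises from at most $N^{s+1}$ walks. Indeed, once $a_0$ and the endpoint of the first step of each block are chosen, every other step crosses a known edge from a known vertex. Since $Md/m\ge1$,
\[
\E\|W\|^{2m}\le\E\Tr(W^{2m})\le Nm^{2m}\sum_{s=1}^m\Bigl(\frac{Md}m\Bigr)^s\frac{m^s}{s!}\le N(mMd)^m\exp(m)\,.
\]
By Markov's inequality, $P(\|W\|>3\sqrt{mMd})\le N9^{-m}\exp(m)\le N\exp(-m)$.

A row sum $D$ of $A$ is a sum of independent Bernoulli variables with $\E(D)\le Md$, so $\E\exp(D)\le\exp(2Md)$. Thus $P(D>3Md)\le\exp(-Md)\le\exp(-m)$. A union bound over the rows completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l.pert}]
Put $\tau_j=\lambda_j(B+H)-\lambda_i(B)$, and let $c_j$ be the coordinates of $v$ in a corresponding orthonormal eigenbasis of $B+H$. As $(B+H-\lambda_i(B)I)v=Hv$,
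\[
\sum_jc_j^2=1\,,\qquad\sum_j\tau_jc_j^2=v'Hv\,,\qquad\sum_j\tau_j^2c_j^2=\|Hv\|^2\,.
\]
For $j\ne i$, Fact \ref{f.weyl} gives $|\tau_j|\ge g-1\ge g/2\ge1\ge|\tau_i|$, and so $|\tau_i-\tau_j|\le2|\tau_j|\le4\tau_j^2/g$. Therefore
\[
|\tau_i-v'Hv|=\Bigl|\sum_{j\ne i}(\tau_i-\tau_j)c_j^2\Bigr|\le\frac4g\,\|Hv\|^2\,.\qedhere
\]
\end{proof}

\end{document}
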